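\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\R}{{\mathbb{R}^n}}
\DeclareMathOperator{\dist}{dist}

\title[UMD-valued square functions on Hermite Hardy and BMO spaces]
{A short proof of the UMD-valued Littlewood-Paley-Stein inequalities on Hermite Hardy and BMO spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B$ be a UMD Banach space, $\LL$ the Hermite operator on $\R$ and $\alpha>-n$. Betancor, Castro, Curbelo, Fari\~na and Rodr\'{\i}guez-Mesa showed that the $\gamma$-radonifying square function of the Poisson semigroup of $\LL+\alpha$ gives equivalent norms on the $\B$-valued Hardy and BMO spaces associated with $\LL$. We give a short proof of this theorem. The square function and its left inverse are treated together, as multipliers of Laplace transform type. The Hardy space estimate is obtained by integrating the heat extension up to a time that depends on the point. No previous theory of Hardy spaces is used, and in particular no $H^1$-BMO duality.
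\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If $\{P_t\}_{t>0}$ is the classical Poisson semigroup and $H=L^2((0,\infty),dt/t)$, the Littlewood-Paley-Stein inequalities say that $f$ and $x\mapsto\|t\partial_tP_tf(x)\|_H$ have comparable norms in $L^p(\R)$, $1<p<\infty$. For functions with values in a Banach space $\B$, the version with $L^2((0,\infty),dt/t;\B)$ in place of $H$ holds only when $\B$ is isomorphic to a Hilbert space. Kaiser and Weis \cite{KW} used $\gamma$-radonifying operators instead, and obtained equivalent norms on $L^p$, $H^1$ and BMO for every UMD space $\B$, that is, whenever the Hilbert transform is bounded on $L^2(\mathbb{R},\B)$. Such spaces are reflexive, and their duals are UMD. We refer to \cite{HNVW} for these facts and for the next definition.

Let $(\gamma_j)$ be independent standard Gaussian variables and $(e_j)$ an orthonormal basis of $H$, which we take to consist of real functions in $C_c(0,\infty)$. The space $\gamma(H,\B)$ is formed by the bounded operators $\Phi:H\to\B$ for which $\sum_j\gamma_j\Phi e_j$ converges in $L^2(\mathbb{P},\B)$, and $\|\Phi\|_{\gamma(H,\B)}$ is the norm of this sum. Thus $\gamma(H,\B)$ is a closed subspace of $L^2(\mathbb{P},\B)$, and it is reflexive when $\B$ is. A function $F:(0,\infty)\to\B$ that is weakly in $H$ is identified with the operator $e\mapsto\int_0^\infty F(t)e(t)\,dt/t$. We write $h\otimes b$ for the function $t\mapsto h(t)b$; its norm in $\gamma(H,\B)$ is $\|h\|_H\|b\|$.

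The Hermite operator $\LL=-\Delta+|x|^2$ satisfies $\LL h_k=(2|k|+n)h_k$, where the Hermite functions $h_k$, $k\in\mathbb{N}^n$, are a real orthonormal basis of $L^2(\R)$. By Mehler's formula \cite{Th}, the kernel of $W_t=e^{-t\LL}$ is
\begin{equation}\label{mehler}
W_t(x,y)=\frac{e^{-\varphi}}{(2\pi\sinh 2t)^{n/2}},\qquad
\varphi=\frac{|x-y|^2}{4\theta}+\frac{\theta|x+y|^2}{4},\qquad \theta=\tanh t.
\end{equation}
For $\alpha>-n$, the Poisson semigroup of $\LL+\alpha$ and the corresponding square function are
\begin{equation}\label{sub}
P_t^{\LL+\alpha}f=\frac{t}{\sqrt{4\pi}}\int_0^\infty r^{-3/2}e^{-t^2/4r-\alpha r}W_rf\,dr,\qquad
\GG f(x,t)=t\partial_tP_t^{\LL+\alpha}f(x).
\end{equation}

Let $X$ be a Banach space. A function $f\in L^1(\R,X)$ belongs to $H^1_\LL(\R,X)$ if $f^+=\sup_{t>0}\|W_tf\|$ is integrable, and its norm is $\|f^+\|_1$. Put $\rho(x)=(1+\max\{1,|x|\})^{-1}$, and let $f_Q$ be the mean of $f$ over a ball $Q$. The norm of a locally integrable function in $BMO_\LL(\R,X)$ is the least $A$ such that, for every $Q=B(x_0,r_0)$,
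\[
\frac1{|Q|}\int_Q\|f-f_Q\|\le A\ \text{ if } r_0<\rho(x_0),\qquad
\frac1{|Q|}\int_Q\|f\|\le A\ \text{ if } r_0\ge\rho(x_0).
\]
The scalar theory of these spaces is developed in \cite{DZ} and \cite{DGMTZ}.

As in \cite{BCCFR1}, the starting point is the following $L^2$ estimate, which is contained in \cite[Theorem 1]{BCCFR2}. The Appendix deduces it in a few lines from general semigroup theory.

\begin{Th}\label{ThL2}
If $\B$ is a UMD space and $\alpha>-n$, then $\GG$ is bounded from $L^2(\R,\B)$ into $L^2(\R,\gamma(H,\B))$.
\end{Th}

Our purpose is to prove the main theorem of Betancor, Castro, Curbelo, Fari\~na and Rodr\'{\i}guez-Mesa \cite[Theorem 1.2]{BCCFR1}.

\begin{Th}\label{Main}
Let $\B$ be a UMD space, $\alpha>-n$, and let $E$ be either $H^1_\LL$ or $BMO_\LL$. If $f\in E(\R,\B)$, then $\GG f(x,\cdot)\in\gamma(H,\B)$ for almost every $x$, and
\[
C^{-1}\|f\|_{E(\R,\B)}\le\|\GG f\|_{E(\R,\gamma(H,\B))}\le C\|f\|_{E(\R,\B)},
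\]
where $C$ depends only on $n$, $\alpha$ and $\B$.
\end{Th}

In \cite{BCCFR1}, the upper bound in $H^1_\LL$ rests on Banach valued versions of the atomic theory of the classical, local and Schr\"odinger Hardy spaces, on a Poisson maximal characterization, and on vector valued Calder\'on-Zygmund theory. The lower bounds use $H^1_\LL$-$BMO_\LL$ duality and a polarization identity, which is justified by area integral and Carleson measure estimates. The further results of that paper, on the operators $t(\partial_{x_j}\pm x_j)P_t^\LL$ and on characterizations of UMD, are not considered here.

Two observations replace this machinery. First, $\GG$ has a left inverse that is a multiplier of the same type as $\GG$, so the lower bounds are instances of the upper bounds. Second, for a suitable function $\tau$ the formula
\begin{equation}\label{idea}
f=g+\LL v,\qquad v(x)=\int_0^{\tau(x)}W_tf(x)\,dt,
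\end{equation}
is already a Calder\'on-Zygmund decomposition, as the chain rule shows. The Hardy space estimate then takes one integration by parts. Besides Theorem~\ref{ThL2}, the tools are the Hardy-Littlewood maximal theorem, the scalar John-Nirenberg inequality and the regularized distance.

Several ingredients are borrowed. Cutting the upper half-space along the level sets of a maximal function is Calder\'on's idea \cite{Cal}; see also Wilson \cite{Wil}. Song and Yan \cite{SY} carried it out for operators with Gaussian bounds, by means of a reproducing formula, finite propagation speed and Whitney coverings. Theirs is the closest earlier work to Proposition~\ref{PropDec}, whose first step is the argument of Str\"omberg and Torchinsky \cite[Chapter V]{ST}, also used in \cite{SY}. Atoms of the form $\LL w$ are those of \cite{HLMMY}. Decompositions of a shape similar to \eqref{idea} are obtained from an obstacle problem in \cite{OSS}; we do not know of an earlier use of the explicit formula. The BMO estimate is the $T1$ argument of \cite{BCFST}, written out for our operators, and the left inverse is the usual one from Calder\'on's reproducing formula.

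Section~\ref{sec:proof} contains the proof of Theorem~\ref{Main}. The positive constants $C$ and $c$ may vary from line to line, and $\MM$ is the Hardy-Littlewood maximal operator.

\section{Proof of Theorem~\ref{Main}}\label{sec:proof}

The proof has four parts. We introduce a class of multipliers between arbitrary Banach spaces $X$ and $Y$, estimate them on $BMO_\LL$ and on $H^1_\LL$, and apply the estimates to $\GG$ and its left inverse.

\subsection{}\label{sub:kernel}

All the kernel estimates will come from the following one. Let $\beta=\max\{0,-\alpha\}$, so that $\beta<n$.

\begin{Prop}\label{PropHeat}
For $i=0,1$, $j=0,1,2$, $x,y\in\R$ and $t>0$,
\begin{equation}\label{heat}
|\nabla_x^i\partial_t^jW_t(x,y)|\le Ce^{-\beta t}\,t^{-j-(n+i)/2}\,e^{-c|x-y|^2/t}\,e^{-c\sqrt t/\rho(x)}.
\end{equation}
\end{Prop}

\begin{proof}
We use \eqref{mehler}. Since $\theta'=1-\theta^2$, we have $|\nabla_x^i\partial_t^j\log W_t(x,y)|\le C\theta^{-j-i/2}(1+\varphi)$ when $i+j\ge1$. Also $\sinh2t\ge\theta e^{2t}/2$. Hence the left side of \eqref{heat} is at most $Ce^{-nt}\theta^{-j-(n+i)/2}e^{-\varphi/2}$. Now $1/\theta\le(1+t)/t$, $\varphi\ge|x-y|^2/4t$ and $\varphi\ge\theta|x|^2/2$, and therefore
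\[
\sqrt t/\rho(x)\le2\sqrt t+\sqrt{1+t}\,\sqrt\theta\,|x|\le2(1+t)+\varphi.
\]
As $\beta<n$, \eqref{heat} follows for small $c$.
\end{proof}

Let $\omega(x)=(1+|x|)^{-n-1}$ and $L^1_\omega(X)=L^1(\R,\omega\,dx;X)$. This space contains $L^1$, $L^2$, $L^\infty$ and $BMO_\LL$ continuously; for the last one, note that the mean of $\|f\|$ over $B(0,R)$, $R\ge1$, is at most $\|f\|_{BMO_\LL}$. For $f\in L^1_\omega(X)$ put $\hat f(k)=\int fh_k$. Every Schwartz seminorm of $h_k$ grows at most polynomially in $k$, so the series
\[
W_sf=\sum_ke^{-s(2|k|+n)}\hat f(k)h_k,\qquad s>0,
\]
converges in the Schwartz class. The kernel $W_s(x,y)$ has a Gaussian bound and $W_s1\to1$ pointwise. Hence $W_sf\to f$ as $s\to0$ at the Lebesgue points of $f$, and everywhere if $f$ is continuous.

Let $m$ be a bounded continuous function from $(0,\infty)$ to the bounded operators from $X$ to $Y$. Set
\[
M(\lambda)=\int_0^\infty m(r)\lambda e^{-\lambda r}\,dr,\qquad \lambda_k=2|k|+n+\alpha>0.
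\]
We call $m$ \emph{admissible} if the map $T:\sum_kb_kh_k\mapsto\sum_kM(\lambda_k)b_kh_k$, defined on finite sums, extends to a bounded operator from $L^2(\R,X)$ into $L^2(\R,Y)$. Until the end of Subsection~\ref{sub:H1}, $m$ is admissible, and constants depend only on $n$, $\alpha$, $\sup\|m\|$ and $\|T\|$. We work with the regularized operators
\[
T_sf=\sum_ke^{-s(2|k|+n)}M(\lambda_k)\hat f(k)h_k,\qquad f\in L^1_\omega(X),\ s>0,
\]
and with $T_*f=\sup_{s>0}\|T_sf\|$. On $L^2(\R,X)$ we have $T_s=W_sT$, by density. So $T_*f\le C\MM(\|Tf\|)$, and
\begin{equation}\label{L2}
\|T_*f\|_2\le C\|f\|_{L^2(\R,X)}.
\end{equation}
Summing the series shows that $T_s$ is the integral operator with kernel
\begin{equation}\label{kernel}
K_s(x,y)=\int_0^\infty m(r)e^{-\alpha r}\big[(\alpha-\partial_t)W_t(x,y)\big]_{t=r+s}\,dr,
\end{equation}
which is a Schwartz function of $(x,y)$.

\begin{Prop}\label{PropKer}
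Uniformly in $s>0$,
\begin{gather}
\|K_s(x,y)\|\le\frac{C\rho(x)}{|x-y|^{n+1}},\qquad \|\nabla_xK_s(x,y)\|\le\frac{C}{|x-y|^{n+1}},\label{K1}\\
\|\LL_yK_s(x,y)\|\le\frac{C}{|x-y|^{n+2}},\label{K2}\\
\Big\|\nabla_x\int_\R K_s(x,y)\,dy\Big\|\le\frac{C}{\rho(x)}.\label{K3}
\end{gather}
\end{Prop}

\begin{proof}
The last factor in \eqref{heat} absorbs powers of $1+t$, so \eqref{heat} remains true, with a smaller $c$, when one $\partial_t$ is replaced by $\alpha-\partial_t$. In \eqref{kernel} we have $e^{-\alpha r}\le e^{\beta t}$. Thus, for $i+j\le1$,
\[
\|\nabla_x^i\partial_s^jK_s(x,y)\|\le C\int_0^\infty t^{-j-(n+i)/2}e^{-c|x-y|^2/t}e^{-c\sqrt t/\rho(x)}\,\frac{dt}t.
\]
Bound the last exponential by $C\rho(x)/\sqrt t$ if $i=j=0$, and by $1$ otherwise. Since $\LL_yK_s=-\partial_sK_s$, this gives \eqref{K1} and \eqref{K2}. Next, $-\partial_tW_t=\LL_yW_t$ and $\LL1=|y|^2$, so
\[
\int_\R(\alpha-\partial_t)W_t(x,y)\,dy=\int_\R W_t(x,y)(\alpha+|y|^2)\,dy.
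\]
As $|\alpha|+|y|^2\le C(\rho(x)^{-2}+|x-y|^2)$, \eqref{heat} bounds the left side of \eqref{K3} by
\[
C\int_0^\infty t^{-1/2}\big(\rho(x)^{-2}+t\big)e^{-c\sqrt t/\rho(x)}\,dt\le\frac C{\rho(x)}.\qedhere
\]
\end{proof}

\subsection{}\label{sub:BMO}

The BMO estimate uses \eqref{L2}, \eqref{K1} and \eqref{K3}.

\begin{Prop}\label{PropBMO}
For every $f\in BMO_\LL(\R,X)$,
\[
\sup_{s>0}\|T_sf\|_{BMO_\LL(\R,Y)}\le C\|f\|_{BMO_\LL(\R,X)}.
\]
\end{Prop}

\begin{proof}
Let $f$ have norm $1$, so that its mean oscillation on any ball is at most $2$. Fix $Q=B(x_0,r_0)$. Put $b=f_Q$ if $r_0<\rho(x_0)$, and $b=0$ otherwise. The scalar function $\|f-b\|$ has classical BMO seminorm at most $4$, and its mean over $Q$ is at most $1$. By the John-Nirenberg inequality and the usual summation over the balls $2^jQ$,
\begin{equation}\label{JN}
\int_{2Q}\|f-b\|^2\le C|Q|,\qquad \int_{\R\setminus2Q}\frac{\|f(y)-b\|}{|y-x_0|^{n+1}}\,dy\le\frac C{r_0}.
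\end{equation}
Write $f=f_1+f_2+b$ with $f_1=(f-b)\chi_{2Q}$. By \eqref{L2} and \eqref{JN}, the mean of $\|T_sf_1\|$ over $Q$ is at most $C$. For the other terms we use that $\rho$ is Lipschitz with constant $1/4$.

If $r_0\ge\rho(x_0)$, then $b=0$ and $\rho\le2r_0$ on $Q$. Hence \eqref{K1} and \eqref{JN} give $\|T_sf_2\|\le C$ on $Q$.

If $r_0<\rho(x_0)$, then $\rho\ge\rho(x_0)/2$ on $Q$. Doubling $Q$ until its radius reaches $\rho(x_0)$, we find $\|b\|\le C(1+\log(\rho(x_0)/r_0))\le C\rho(x_0)/r_0$. Now \eqref{K1}, \eqref{K3} and \eqref{JN} give $\|\nabla T_s(f_2+b)\|\le C/r_0$ on $Q$. So the oscillation of $T_s(f_2+b)$ on $Q$ is at most $C$.
\end{proof}

\subsection{}\label{sub:H1}

For the Hardy space estimate we decompose $f$ into pieces that live on open sets. There will be no need to cut these sets into cubes.

\begin{Prop}\label{PropDec}
Let $f=W_\varepsilon f_0$, where $\varepsilon>0$ and $f_0\in H^1_\LL(\R,X)$. There are open sets $\Omega_j$ and bounded functions $w_j:\R\to X$, $j\in\mathbb{Z}$, such that, with $\delta_j(x)=\dist(x,\R\setminus\Omega_j)$,
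\[
\|w_j\|\le C2^j\delta_j^2,\qquad \|\LL w_j\|\le C2^j\chi_{\Omega_j}\ \text{ a.e.},\qquad \sum_j2^j|\Omega_j|\le C\|f^+\|_1,
\]
and $f=\sum_j\LL w_j$ in $L^\infty(\R,X)$. Here $\LL w_j$ is taken in the sense of distributions, and $C$ does not depend on $\varepsilon$.
\end{Prop}

\begin{proof}
The function $u(x,t)=W_tf(x)$ is smooth and bounded on $\R\times[0,\infty)$, and $\partial_tu=-\LL u$. Set
\[
U=\|u\|+\sqrt t\,\|\nabla u\|+t\|\partial_tu\|,\qquad
f^*(x)=\sup_{y\in\R,\,t>0}U(y,t)\Big(1+\frac{|x-y|}{\sqrt t}\Big)^{-4n}.
\]
The function $f^*$ is lower semicontinuous, and $\|f\|\le f^*$. By the semigroup law and \eqref{heat},
\[
U(y,t)\le C\int_\R t^{-n/2}e^{-c|y-z|^2/t}\|u(z,t/2)\|\,dz.
\]
In particular $f^*$ is bounded. Fix $x$ and $t$, and write $D(z)=1+|x-z|/\sqrt t$. The exponential above is at most $CD(y)^{4n}D(z)^{-4n}$. Also $\|u(z,t/2)\|$ is bounded both by $f^+(z)$ and by $Cf^*(x)D(z)^{4n}$, hence by their geometric mean. Therefore
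\[
\frac{U(y,t)}{D(y)^{4n}}\le C\sqrt{f^*(x)}\int_\R\frac{\sqrt{f^+(z)}}{t^{n/2}D(z)^{2n}}\,dz\le C\sqrt{f^*(x)}\,\MM\big(\sqrt{f^+}\big)(x).
\]
Taking the supremum we get $f^*\le C\MM(\sqrt{f^+})^2$. Since $\MM$ is bounded on $L^2$, the open sets $\Omega_j=\{f^*>2^j\}$ satisfy
\[
\sum_j2^j|\Omega_j|\le2\|f^*\|_1\le C\|f^+\|_1.
\]
Each $\delta_j$ is bounded, because $|\Omega_j|<\infty$. Evaluating $f^*$ at a point of $\R\setminus\Omega_j$ nearest to $y$, we see that for any fixed $c>0$
\begin{equation}\label{tent}
U(y,t)\le C2^j\quad\text{whenever } t\ge c\,\delta_j(y)^2,\ t>0.
\end{equation}

By \cite[Chapter VI, Theorem 2]{Ste} there is a function $d_j\in C^\infty(\Omega_j)$ with $c\delta_j\le d_j\le C\delta_j$, $|\nabla d_j|\le C$ and $|\nabla^2d_j|\le C/\delta_j$, the constants depending only on $n$. Let $\tau_j=d_j^2$ in $\Omega_j$ and $\tau_j=0$ elsewhere. Then $\tau_j\in C^1(\R)$, its gradient is Lipschitz, $|\nabla\tau_j|\le C\sqrt{\tau_j}$ and $|\Delta\tau_j|\le C$ a.e. Moreover $\Delta\tau_j=0$ a.e. outside $\Omega_j$, since $\nabla\tau_j$ vanishes there. Define
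\[
v_j(x)=\int_0^{\tau_j(x)}u(x,t)\,dt.
\]
For constant $a\ge0$ we have $\LL\int_0^au(\cdot,t)\,dt=f-u(\cdot,a)$. So the chain rule gives $\LL v_j=f-g_j$, where
\[
g_j=(1+\Delta\tau_j)\,u+2\nabla\tau_j\cdot\nabla u+|\nabla\tau_j|^2\,\partial_tu,
\]
with $u$ and its derivatives evaluated at $(x,\tau_j(x))$. In $\Omega_j$ we have $\|g_j(x)\|\le CU(x,\tau_j(x))\le C2^j$, by \eqref{tent}. Almost everywhere outside $\Omega_j$ we have $g_j=f$ and $\|f\|\le2^j$. Thus $\|g_j\|_\infty\le C2^j$.

Put $w_j=v_j-v_{j+1}$. Then $\LL w_j=g_{j+1}-g_j$ is bounded by $C2^j$, and it vanishes a.e. outside $\Omega_j$ because $\Omega_{j+1}\subset\Omega_j$. The series $\sum_j\LL w_j$ telescopes to $f$, since $g_j=f$ for large $j$ and $\|g_j\|_\infty\to0$ as $j\to-\infty$. Finally, $w_j(x)$ is the integral of $u(x,\cdot)$ between $\tau_{j+1}(x)$ and $\tau_j(x)$. As $\delta_{j+1}\le\delta_j$, both endpoints lie in $[c\delta_{j+1}(x)^2,C\delta_j(x)^2]$. On this interval $\|u(x,\cdot)\|\le C2^{j+1}$ by \eqref{tent}. Hence $\|w_j\|\le C2^j\delta_j^2$.
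\end{proof}

\begin{Prop}\label{PropH1}
For every $f\in H^1_\LL(\R,X)$, $\|T_*f\|_1\le C\|f\|_{H^1_\LL(\R,X)}$.
\end{Prop}

\begin{proof}
We have $T_sW_\varepsilon=T_{s+\varepsilon}$ and $(W_\varepsilon f)^+\le f^+$. By monotone convergence we may replace $f$ by $W_\varepsilon f$, and apply Proposition~\ref{PropDec}. Put $a_j=\LL w_j$. Since $K_s(x,\cdot)$ is integrable, $T_*f\le\sum_jT_*a_j$. By \eqref{L2},
\[
\int_{\Omega_j}T_*a_j\le C|\Omega_j|^{1/2}\|a_j\|_2\le C2^j|\Omega_j|.
\]
Since $K_s(x,\cdot)$ is a Schwartz function, $T_sa_j(x)=\int\LL_yK_s(x,y)w_j(y)\,dy$. If $x\notin\Omega_j$, then $|x-y|\ge\delta_j(y)$. So \eqref{K2} gives
\[
\int_{\R\setminus\Omega_j}T_*a_j\le C2^j\int_{\Omega_j}\delta_j(y)^2\int_{|x-y|\ge\delta_j(y)}\frac{dx}{|x-y|^{n+2}}\,dy\le C2^j|\Omega_j|.
\]
It remains to sum over $j$.
\end{proof}

\subsection{}\label{sub:end}

We now let $\B$ be UMD and prove the four inequalities of Theorem~\ref{Main}. For $r,\lambda>0$ consider the functions
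\[
\kappa_r(t)=-\frac{t}{\sqrt{\pi r}}\,e^{-t^2/4r},\qquad \psi_\lambda(t)=t\partial_te^{-t\sqrt\lambda}=-t\sqrt\lambda\,e^{-t\sqrt\lambda}.
\]
The map $r\mapsto\kappa_r$ is continuous into $H$, and
\[
\|\kappa_r\|_H^2=\frac1\pi,\qquad \|\psi_\lambda\|_H^2=\frac14,\qquad \int_0^\infty\kappa_r\,\lambda e^{-\lambda r}\,dr=\psi_\lambda.
\]
The last identity is the formula $\int_0^\infty(\pi r)^{-1/2}e^{-t^2/4r-\lambda r}dr=\lambda^{-1/2}e^{-t\sqrt\lambda}$.

For $\Phi\in\gamma(H,\B)$ and $\Psi\in\gamma(H,\B^*)$ put
\[
[\Phi,\Psi]=\sum_j\langle\Phi e_j,\Psi e_j\rangle=\mathbb{E}\Big\langle\sum_j\gamma_j\Phi e_j,\sum_j\gamma_j\Psi e_j\Big\rangle.
\]
Then $|[\Phi,\Psi]|\le\|\Phi\|\,\|\Psi\|$ and $[\Phi,h\otimes b^*]=\langle\Phi h,b^*\rangle$. In particular $\|\Phi h\|\le\|\Phi\|\,\|h\|_H$. We may therefore define two multipliers as in Subsection~\ref{sub:kernel}:
\begin{align*}
G&:\quad X=\B,\ Y=\gamma(H,\B),& m(r)b&=\kappa_r\otimes b,& M(\lambda)b&=\psi_\lambda\otimes b;\\
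S&:\quad X=\gamma(H,\B),\ Y=\B,& m(r)\Phi&=4\Phi\kappa_r,& M(\lambda)\Phi&=4\Phi\psi_\lambda.
\end{align*}
On finite Hermite sums $G=\GG$, so the first is admissible by Theorem~\ref{ThL2}. If $\Phi$ and $g$ are finite Hermite sums with values in $\gamma(H,\B)$ and $\B^*$, then
\[
\int_\R\langle S\Phi,g\rangle\,dx=4\sum_k\langle\hat\Phi(k)\psi_{\lambda_k},\hat g(k)\rangle=4\int_\R[\Phi(x),\GG g(x,\cdot)]\,dx.
\]
Such $g$ are norming for $L^2(\R,\B)$, so the second is admissible by Theorem~\ref{ThL2} for $\B^*$.

Let $f\in E(\R,\B)$. We claim that $F(x)=\GG f(x,\cdot)$ defines an element of $L^1_\omega(\gamma(H,\B))$, and that
\begin{equation}\label{coef}
\hat F(k)=\psi_{\lambda_k}\otimes\hat f(k),\qquad k\in\mathbb{N}^n.
\end{equation}
By \eqref{sub} and \eqref{heat}, the kernel of $t\partial_tP_t^{\LL+\alpha}$ is bounded by
\[
Ct\int_0^\infty r^{-(n+3)/2}e^{-c(t^2+|x-y|^2)/r}\,dr\le\frac{Ct}{(t+|x-y|)^{n+1}}.
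\]
So, for $e\in C_c(0,\infty)$, the operator $V_ef(x)=\int_0^\infty\GG f(x,t)e(t)\,dt/t$ has a continuous symmetric kernel bounded by $C_e\,\omega(x-y)$. As $\omega*\omega\le C\omega$, $V_ef$ is a continuous function in $L^1_\omega(\B)$. By symmetry and Fubini's theorem, its $k$-th Hermite coefficient is $(\psi_{\lambda_k}\otimes\hat f(k))e$. Hence, for every $x$,
\[
G_sf(x)e=W_sV_ef(x)\longrightarrow V_ef(x),\qquad s\to0.
\]
By Propositions~\ref{PropBMO} and \ref{PropH1} and Fatou's lemma, $p(x)=\liminf_{\nu\to\infty}\|G_{1/\nu}f(x)\|$ belongs to $L^1_\omega$. Where $p(x)<\infty$, reflexivity provides a weak limit point $\Phi\in\gamma(H,\B)$ of the sequence $G_{1/\nu}f(x)$ with $\|\Phi\|\le p(x)$. It satisfies $\Phi e=V_ef(x)$ for all $e\in C_c(0,\infty)$. This means that $\GG f(x,\cdot)$ is weakly in $H$ and represents $\Phi$. Thus $\|F\|\le p$ a.e. Also $F=\sum_je_j\otimes V_{e_j}f$ a.e., so $F$ is strongly measurable. Both sides of \eqref{coef} agree on every $e\in C_c(0,\infty)$, and the claim is proved.

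Since $4\|\psi_\lambda\|_H^2=1$, \eqref{coef} gives
\[
W_sF=G_sf,\qquad W_sf=S_sF,\qquad s>0.
\]
If $E=H^1_\LL$, Proposition~\ref{PropH1}, applied first to $G$ and then to $S$, yields
\[
\|F^+\|_1=\|G_*f\|_1\le C\|f^+\|_1,\qquad \|f^+\|_1=\|S_*F\|_1\le C\|F^+\|_1.
\]
Here $F\in L^1$, because $\|F\|\le F^+$ a.e.

If $E=BMO_\LL$, note that $\|g\|_E\le2\sup_s\|W_sg\|_E$ for every $g\in L^1_\omega$. This follows from Fatou's lemma, applied to the means of $\|W_sg(x)-W_sg(y)\|$ over $Q\times Q$ and of $\|W_sg\|$ over $Q$. Proposition~\ref{PropBMO} now yields
\[
\|F\|_E\le2\sup_s\|G_sf\|_E\le C\|f\|_E,\qquad \|f\|_E\le2\sup_s\|S_sF\|_E\le C\|F\|_E.
\]
This completes the proof of Theorem~\ref{Main}.\qed

\section{Appendix}\label{sec:app}

Theorem~\ref{ThL2} is a special case of two general results, both presented in \cite[Chapter 10]{HNVW}. Let $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$.
\begin{itemize}
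\item[$(a)$] (Hieber and Pr\"uss \cite{HP}.) If $\B$ is UMD and $-A$ generates a $C_0$-semigroup of positive contractions on $L^2(\R)$, then the extension of $A$ to $L^2(\R,\B)$ has a bounded $H^\infty(\Sigma_\sigma)$-calculus for every $\sigma\in(\pi/2,\pi)$.
\item[$(b)$] (Kalton and Weis \cite{KaW}.) Let $A$ be a sectorial operator with dense domain and range on a Banach space $Z$ of finite cotype, with a bounded $H^\infty(\Sigma_\sigma)$-calculus. Let $\sigma<\nu<\pi$, and let $\psi$ be holomorphic on $\Sigma_\nu$ with $|\psi(z)|\le C\min\{|z|,|z|^{-1}\}^\eta$ for some $\eta>0$. Then $\|t\mapsto\psi(tA)f\|_{\gamma(H,Z)}\le C\|f\|_Z$ for all $f\in Z$.
\end{itemize}
Take $A=\LL+\alpha$. Its semigroup is positive and has norm $e^{-(n+\alpha)t}$, so $(a)$ applies and $A$ is invertible on $Z=L^2(\R,\B)$. This space is UMD, hence of finite cotype. Apply $(b)$ with $\psi(z)=-\sqrt z\,e^{-\sqrt z}$, for which $\GG f(\cdot,t)=\psi(t^2A)f$. The substitution $t\to t^2$ multiplies the $\gamma$-norm by $2^{-1/2}$, and $\gamma(H,Z)=L^2(\R,\gamma(H,\B))$ isometrically, by Fubini's theorem. Theorem~\ref{ThL2} follows.

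\end{document}
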